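\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sc}{\mathbb{S}^1}
\newcommand{\Diff}{\mathsf{Diff}}
\newcommand{\Homeo}{\mathsf{Homeo}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of Dippolito's conjecture in $\Diff_+^\omega(\Sc)$]
{A short proof of Dippolito's conjecture for groups of real-analytic circle
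diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alvarez, Barrientos, Filimonov, Kleptsyn, Malicet, Meni\~no and Triestino proved
that a finitely generated group of real-analytic circle diffeomorphisms with a
minimal invariant Cantor set is semi-conjugate to a subgroup of Thompson's
group~$T$. We derive this directly from Hector's lemma and Ghys' virtual freeness
theorem. The proof compares the orbit of one wandering interval with an orbit in a
tree, and it produces a continuous semi-conjugacy by an explicit subdivision rule.

\smallskip
{\noindent\footnotesize \textbf{MSC\textup{2020}:} Primary 37C85.
Secondary 20E08, 37E10.}
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{On Dippolito's conjecture}
In his study of codimension-one foliations, Dippolito \cite{Dippolito} conjectured
that an exceptional minimal set of a transversely $C^2$ foliation of a closed
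manifold carries a transverse measure whose Radon--Nikodym derivatives under
holonomy are locally constant. For the suspension of a group action on the circle
$\Sc=\R/\Z$, this leads to the problem of finding a piecewise linear model of the
action. In real-analytic regularity that problem was solved by Alvarez
\textit{et al.}\ \cite[Theorem D]{PartII}, and our purpose is to give a short proof
of their theorem.

Recall that \emph{Thompson's group} $T$ consists of the orientation-preserving
piecewise linear homeomorphisms of $\Sc$ which preserve the dyadic rationals, have
dyadic break points, and have powers of $2$ as slopes. A \emph{gap} of a Cantor set
$\Lambda\subset\Sc$ is a component of $\Sc\setminus\Lambda$.

\begin{thmA}\label{t:main}
Let $G\subset\Diff_+^\omega(\Sc)$ be a finitely generated subgroup with a minimal
invariant Cantor set $\Lambda$. Then $G$ is semi-conjugate to a subgroup of $T$. In
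fact, there are an injective homomorphism $\rho:G\to T$ and a continuous monotone
map $h:\Sc\to\Sc$ of degree one such that
\[
h\circ g=\rho(g)\circ h\qquad\text{for every }g\in G.
\]
The non-trivial fibres of $h$ are exactly the closures of the gaps of $\Lambda$.
\end{thmA}

The definition of semi-conjugacy in \cite{PartII} does not ask for continuity, so
this statement is slightly more precise than the one given there.

\subsection{On the proof and its sources}
The proof in \cite{PartII} starts from Ghys' theorem that $G$ is virtually free
\cite{Ghys}, and then has three stages. The work of Deroin, Kleptsyn and Navas
\cite{DKN} supplies a ping-pong partition for a free subgroup of finite index.
Alonso \textit{et al.}\ \cite{PartI} pass from this subgroup to $G$, prove a
ping-pong lemma for graphs of groups, and show that a partition determines the
semi-conjugacy class. Finally, the generators are perturbed into $T$ by an induction
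over amalgamated products and HNN extensions \cite[Proposition 3.7]{PartII}.

We use no result from these three stages. We quote only the classical Theorems
\ref{t:GH} and \ref{t:KPS} below, on which the earlier proof also depends. They give
a tree on which $G$ acts and an interval $W\subset\Sc$ whose images are pairwise
disjoint. Fix a vertex $o$, and attach the interval $gW$ to the vertex $go$. We show
that the intervals attached to any half-tree occur along the circle in finitely many
uninterrupted runs, which we call blocks (Theorem \ref{t:finite}). Moving one step
further into the half-tree cuts each block into smaller ones, in a $G$-equivariant
way. Copying this subdivision with dyadic intervals gives $h$. Since we construct a
change of coordinate rather than new generators, there are no relations to check,
and torsion needs no separate treatment.

Several ideas are borrowed. The proof of Theorem \ref{t:finite} adapts the method of
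\cite[\S 3.4 and \S 4]{DKN}: decompose elements into first returns and a wandering
part, find first returns fixing the endpoints of an interval, and deduce finiteness
from their distortion. In \cite{DKN} the intervals are defined by bounds on sums of
derivatives. Here they are defined by the circular order of one orbit, so that their
existence, their nesting, and the fact that they account for the whole orbit are
immediate. Indexing subsets of the circle by parts of a tree comes from
\cite{PartI}. The relation between circularly ordered orbits and ping-pong appears
in Mann and Rivas \cite{MR} and in Malicet, Mann, Rivas and Triestino \cite{MMRT}.
The construction of $h$ is modelled on Minkowski's question mark function, which
matches Farey subdivision with dyadic subdivision and underlies Thurston's
projective description of $T$ (see \cite{CFP}).

The works \cite{DKN,PartI,PartII} also treat minimal actions of locally discrete
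groups. Our argument needs the interval $W$, and does not recover those results.

\subsection{Organization of the paper}
Section \ref{s:blocks} collects the classical tools, defines blocks and states
Theorem \ref{t:finite}. In Section \ref{s:realization} we deduce Theorem
\ref{t:main} from it. Theorem \ref{t:finite} is proved in Section
\ref{s:dynamics}, which does not depend on Section \ref{s:realization}.

\section{Blocks for virtually free groups}\label{s:blocks}

Throughout the paper, $G$ and $\Lambda$ are as in Theorem \ref{t:main}. The length
of an interval $I$ is denoted by $|I|$. Intervals and maps are lifted to $\R$
whenever this is convenient.

\subsection{Classical tools}
For the first statement below, see Ghys \cite{Ghys}. The second is Hector's lemma,
for which see \cite{Ghys} or Navas \cite[Appendix]{Navas}.

\begin{thm}[Ghys; Hector]\label{t:GH}
The group $G$ is virtually free. The stabilizer in $G$ of any gap of $\Lambda$ is
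trivial or infinite cyclic.
\end{thm}

\begin{thm}[Karrass, Pietrowski and Solitar \cite{KPS}]\label{t:KPS}
Every finitely generated virtually free group acts on a locally finite tree with
finite vertex stabilizers and finitely many orbits of edges.
\end{thm}

We also recall the distortion estimate of Denjoy and Schwartz \cite{Schwartz}.

\begin{lem}\label{l:distortion}
Let $S\subset G$ be finite, and let $L>0$ be a Lipschitz constant for all the
functions $\log s'$, $s\in S$. Let $s_1,\ldots,s_n\in S$, and put $g_0=\id$ and
$g_k=s_k\cdots s_1$. Let $I$ be an interval with $\sum_{k<n}|g_kI|\le M$.
\begin{enumerate}[\rm (1)]
\item\label{i:denjoy} We have $g_n'(x)\ge e^{-LM}g_n'(y)$ for all
$x,y\in\overline I$.
\item\label{i:schwartz} Let $\widehat I$ be obtained by extending $I$ by
$e^{-3LM}|I|$ on each side. Then $g_n'\le e^{3LM}|g_nI|/|I|$ on $\widehat I$, and
$|g_n\widehat I|\le 3|g_nI|$.
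\end{enumerate}
\end{lem}

\begin{proof}
By the chain rule, the oscillation of $\log g_n'$ on an interval $J$ is at most
$L\sum_{k<n}|g_kJ|$. This gives \eqref{i:denjoy}. For \eqref{i:schwartz}, assume
inductively that $|g_k\widehat I|\le3|g_kI|$ for $k<n$. Then the oscillation of
$\log g_n'$ on $\widehat I$ is at most $3LM$. As $g_n'$ takes the value
$|g_nI|/|I|$ somewhere on $I$, the first inequality follows. Integrating it over
$\widehat I\setminus I$ gives the second.
\end{proof}

The next consequence of Hector's lemma is also well known.

\begin{lem}\label{l:W}
There are $f\in G$ and a non-empty open interval $W=(q,f(q))$, contained in a gap,
such that the intervals $gW$, $g\in G$, are pairwise disjoint.
\end{lem}

\begin{proof}
Let $J$ be a gap, and suppose that its stabilizer is trivial. Then
$\sum_{g\in G}|gJ|\le1$. Lemma \ref{l:distortion}, applied to shortest words in a
finite symmetric generating set, gives a neighbourhood $\widehat J$ of $\overline J$
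with $|g\widehat J|\le3|gJ|$ for all $g\in G$. Since $\Lambda$ is minimal and
perfect, $gJ\subset\widehat J$ for infinitely many $g$. All of these satisfy
$|J|\le|g^{-1}\widehat J|\le3|g^{-1}J|$, contradicting the convergence of the sum.

So the stabilizer of $J$ is an infinite cyclic group $\langle f\rangle$. By
analyticity $f$ moves some $q\in J$, and after possibly inverting $f$ we have
$f(q)>q$ in $J$. The interval $W=(q,f(q))$ is as required.
\end{proof}

\subsection{Tiles and blocks}
Fix $f$, $q$ and $W$ as in Lemma \ref{l:W}, an action of $G$ on a tree $X$ as in
Theorem \ref{t:KPS}, and a vertex $o$. Removing an oriented edge $e$ cuts $X$ in two
\emph{half-trees}; let $H_e$ be the one containing the terminal vertex of $e$.
Replacing $X$ by the convex hull of $Go$, we may assume that every half-tree
meets~$Go$.

We call the intervals $gW$ \emph{tiles}, and say that $gW$ is \emph{located} at the
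vertex $go$. Only finitely many tiles are located at any vertex. Set
\[
U_e=\Sc\setminus\overline{\bigcup_{go\notin H_e}gW}.
\]
This is a proper open subset of $\Sc$. It contains the tiles located in $H_e$ and is
disjoint from all the others. In particular, a tile which meets a component of $U_e$
is contained in that component.

\begin{dfn}
A \emph{block} over the oriented edge $e$ is a pair $B=(e,I)$, where $I$ is a
component of $U_e$ containing at least one tile. We write $e=e_B$ and $I=I_B$, and
call the tiles contained in $I$ the tiles of $B$. We say that $A$ is \emph{below}
$B$, and write $A\preceq B$, if $H_{e_A}\subset H_{e_B}$ and $I_A\subset I_B$. If
moreover $e_A$ starts where $e_B$ ends, then $A$ is a \emph{child} of $B$.
\end{dfn}

Since $gU_e=U_{ge}$, the group $G$ acts on the set of blocks and preserves these
relations.

\begin{lem}\label{l:blocks}
Let $A$ and $B$ be blocks.
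\begin{enumerate}[\rm (1)]
\item\label{i:chain} If $H_{e_A}\subset H_e$, then $A$ is below exactly one block
over $e$. If $A\preceq B$, the blocks between $A$ and $B$ form a finite chain, in
which each is a child of the next.
\item\label{i:nested} Two blocks below $B$ which share a tile are comparable.
\item\label{i:length} If $\mathcal A$ is a family of pairwise incomparable blocks
below $B$, then $\sum_{A\in\mathcal A}|I_A|\le2|I_B|$.
\item\label{i:free} If $gB\preceq B$ and $gI_B=I_B$, then $g=\id$. In particular,
$G$ acts freely on blocks.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{i:chain} The inclusion $H_{e_A}\subset H_e$ gives $U_{e_A}\subset U_e$, so
$I_A$ lies in exactly one component of $U_e$. For the second assertion, apply this
to the edges of the geodesic from $e_B$ to $e_A$.

\eqref{i:nested} Their half-trees intersect and lie in a common half-tree, so they
are nested. Since their intervals also intersect, the claim follows from
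\eqref{i:chain}.

\eqref{i:length} If three subintervals of $I_B$ have a common point, then one of
them is covered by the other two. For intervals of blocks, this forces two of the
blocks to share a tile. So by \eqref{i:nested}, each point lies in $I_A$ for at most
two $A\in\mathcal A$.

\eqref{i:free} Write $B=(e,I)$. If $ge\ne e$, the half-trees $H_{g^ne}$, $n\ge0$,
decrease strictly, so their intersection is empty. But a tile contained in $I=g^nI$
is located in all of them. Hence $ge=e$, and $g$ has finite order. As $g$ preserves
orientation and fixes the endpoints of $I$, it is the identity.
\end{proof}

We can now state the finiteness property behind Theorem \ref{t:main}.

\begin{thmA}\label{t:finite}
There are only finitely many blocks over each oriented edge of $X$.
\end{thmA}

\section{Realization in Thompson's group}\label{s:realization}

\subsection{Subdivisions of the circle}
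Let $\kappa:\Sc\to\Sc$ be a continuous monotone map of degree one whose non-trivial
fibres are the closures of the gaps. Each $g\in G$ induces
$\bar g\in\Homeo_+(\Sc)$ with $\kappa g=\bar g\kappa$. The induced action is
minimal, because $\kappa(\Lambda)=\Sc$. Each tile is mapped by $\kappa$ to a point.
These points form an orbit, so they are dense.

The \emph{cell} of a block $B$ with $I_B=(a,b)$ is the open arc
$c(B)=(\kappa(a),\kappa(b))$, computed with lifts to $\R$. It may be empty, or be
the complement of a point. We have
\[
\kappa^{-1}(c(B))\subset I_B\qquad\text{and}\qquad c(gB)=\bar g(c(B)).
\]
Call $B$ \emph{essential} if $c(B)\neq\varnothing$. For $n\ge0$, consider the edges
which go from distance $n$ to distance $n+1$ from $o$, and let $\cP_n$ be the set of
essential blocks over these edges. It is finite by Theorem~\ref{t:finite}.

\begin{lem}\label{l:cells}
The cells of the blocks in $\cP_n$ are pairwise disjoint, and the complement
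$\Delta_n$ of their union is finite. The cell of each $B\in\cP_n$ is cut by
$\Delta_{n+1}$ into the cells of the essential children of $B$. The increasing union
$\Delta=\bigcup_n\Delta_n$ is dense.
\end{lem}

\begin{proof}
The half-trees of the edges under consideration partition the vertices at distance
greater than $n$ from $o$. So a tile located at such a vertex belongs to exactly one
block over these edges, and the finitely many other tiles belong to none.

If two cells met, their intersection would contain $\kappa(V)$ for some tile $V$,
and $V$ would belong to both blocks. Thus the cells are disjoint. By Theorem
\ref{t:finite}, the inessential blocks over these edges are collapsed by $\kappa$ to
finitely many points. Hence the closures of the cells contain all but finitely many
points of a dense set, so they cover $\Sc$, and $\Delta_n$ is finite.

By Lemma \ref{l:blocks}\eqref{i:chain}, $\cP_{n+1}$ consists of the essential
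children of the blocks in $\cP_n$, which gives the second assertion. Finally,
$\kappa(V)\in\Delta_n$ whenever $V$ is located within distance $n$ of $o$, so
$\Delta$ is dense.
\end{proof}

\subsection{The dyadic coordinate}
A \emph{standard interval} is one of the form $(p/2^k,(p+1)/2^k)$, with integers
$0\le p<2^k$. To \emph{split} it into $m\ge2$ pieces means to cut it into
consecutive intervals of relative lengths
\[
2^{-1},\ 2^{-2},\ \ldots,\ 2^{-(m-1)},\ 2^{-(m-1)}.
\]
Splitting into one piece does nothing. The pieces are standard intervals, and
splitting commutes with increasing affine maps.

\begin{proof}[Proof of Theorem \ref{t:main}]
We assign a standard interval $d(B)$ to each $B\in\cP:=\bigcup_n\cP_n$. List the
cells of $\cP_0$ in circular order, split $(0,1)$ into $\#\cP_0$ pieces, and match
the two lists. If $d(B)$ is defined and $B$ has $m$ essential children, split $d(B)$
into $m$ pieces and assign them to the children, in the order in which their cells
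appear in $c(B)$.

Since $\Delta$ is dense, every cell is eventually cut into at least two pieces.
Therefore $\max_{B\in\cP_n}|d(B)|\to0$. Matching the endpoints of $c(B)$ with those
of $d(B)$ thus gives a bijection between two dense subsets of the circle which
preserves the circular order. It extends to $\psi\in\Homeo_+(\Sc)$ such that
$\psi(c(B))=d(B)$ for all $B\in\cP$. Set
\[
h=\psi\kappa\qquad\text{and}\qquad\rho(g)=\psi\bar g\psi^{-1}.
\]
Then $\rho$ is a homomorphism and $hg=\rho(g)h$. If $\rho(g)=\id$, then $g$ fixes
the endpoints of all the gaps, so $g=\id$ by analyticity.

It remains to see that $\rho(g)\in T$. Take $n\ge\operatorname{dist}(o,g^{-1}o)$ and
$B\in\cP_n$. The edge $e_B$ points away from $g^{-1}o$, so $ge_B$ points away from
$o$, and $gB\in\cP$. Let $\alpha$ be the increasing affine map from $d(B)$ onto
$d(gB)$. The element $g$ sends the ordered list of essential children of any block
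$A$ to that of $gA$. By induction on the generation, every essential block
$A\preceq B$ therefore satisfies
\[
\alpha(d(A))=d(gA)=\rho(g)(d(A)).
\]
The endpoints of these intervals $d(A)$ are dense in $d(B)$, so $\rho(g)=\alpha$ on
$d(B)$. Thus $\rho(g)$ maps each interval of the finite partition
$\{d(B)\}_{B\in\cP_n}$ into standard intervals affinely onto a standard interval.
Hence it belongs to $T$.
\end{proof}

\section{Dynamical properties of blocks}\label{s:dynamics}

\subsection{Wandering paths and first returns}
Let $E$ be a set of representatives for the orbits of oriented edges, and put
$N=\#E$. Choose a set $\cR$ of representatives for the orbits of blocks, all lying
over edges of $E$. Distinct blocks over the same edge have disjoint intervals, so
\begin{equation}\label{eq:total}
\sum_{A\in\cR}|I_A|\le N.
\end{equation}
As edge stabilizers are finite, Theorem \ref{t:finite} will follow once we show that
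$\cR$ is finite.

We make $\cR$ into a directed graph, with an arrow $A\xrightarrow{s}A'$ for each
$s\in G$ such that $sA$ is a child of $A'$. Such an $s$ sends the initial vertex of
an edge of $E$ to the terminal vertex of an edge of $E$, so the set $S$ of all
labels is finite. Let $L$ be the corresponding constant in Lemma \ref{l:distortion}.
A path
\[
B=B_0\xrightarrow{s_1}B_1\xrightarrow{s_2}\cdots\xrightarrow{s_n}B_n=A
\]
with product $g=s_n\cdots s_1$ gives a chain
\[
gB\prec s_n\cdots s_2B_1\prec\cdots\prec s_nB_{n-1}\prec A,
\]
in which each block is a child of the next. Conversely, suppose that $gB\preceq A$
with $A,B\in\cR$. By Lemma \ref{l:blocks}\eqref{i:chain} and \eqref{i:free}, the
blocks between $gB$ and $A$ form such a chain, and each is the translate of a unique
member of $\cR$ by a unique element of $G$. So \emph{paths from $B$ to $A$
correspond bijectively to elements $g$ with $gB\preceq A$}. We denote a path and its
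product by the same letter.

\begin{dfn}
A path starting at $B$ is \emph{wandering} if it never comes back to $B$; this
includes the empty path. It is a \emph{first return} if it is non-empty and comes
back to $B$ at its last step, but not before.
\end{dfn}

\begin{lem}\label{l:paths}
Let $B=(e,I)\in\cR$.
\begin{enumerate}[\rm (1)]
\item\label{i:incomparable} The blocks $gB$, where $g$ ranges over the wandering
paths from $B$ to a given $A\in\cR$, are pairwise incomparable. The same holds when
$g$ ranges over the first returns to $B$.
\item\label{i:bound} There are $\delta,K>0$ such that $g'\le K|gI|\le K$ on the
$\delta$-neighbourhood of $I$, whenever $g$ is a wandering path from $B$ or a first
return to $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Distinct paths $g,\tilde g$ from $B$ to $A$ give distinct blocks. If
$gB\prec\tilde gB\preceq A$, then the chain of $g$ contains $\tilde gB$. So the path
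$g$ comes back to $B$, and does so before its last step if $\tilde g$ is non-empty.
This proves \eqref{i:incomparable}.

By Lemma \ref{l:blocks}\eqref{i:length} and \eqref{eq:total}, the sum of $|gI|$ over
all wandering paths from $B$ is therefore at most $2N$. The proper initial segments
of a wandering path, or of a first return, are distinct wandering paths. So Lemma
\ref{l:distortion}\eqref{i:schwartz} applies with $M=2N$, and gives \eqref{i:bound}.
\end{proof}

\begin{lem}\label{l:endpoint}
Let $B=(e,I)\in\cR$, and let $b$ be an endpoint of $I$ which is not an endpoint of a
tile. Then there is a first return $r$ to $B$ with $r(b)=b$ and $r'(b)\ge1$.
\end{lem}

\begin{proof}
By symmetry we may take $I=(a,b)$. Let $\delta$ and $K$ be given by Lemma
\ref{l:paths}. Let $\eta>0$ be the least length of the finitely many tiles located
at initial vertices of edges of $E$.

Suppose that the conclusion fails. Then each first return $r$ satisfies either
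$r(b)<b$, or $r(b)=b$ and $r'(b)<1$. In both cases it maps $I_\eps=(a,b+\eps)$ into
itself for all sufficiently small $\eps>0$. Moreover $\sum_r|rI|\le2|I|$, by Lemmas
\ref{l:paths}\eqref{i:incomparable} and \ref{l:blocks}\eqref{i:length}. So all but
finitely many first returns have $r'\le1$ on $[b,b+\delta)$, and these map $I_\eps$
into itself for every $\eps<\delta$. We can therefore fix a positive
$\eps<\min\{\delta,\eta/K,1-|I|\}$ such that
\begin{equation}\label{eq:invariant}
r(I_\eps)\subset I_\eps\qquad\text{for every first return }r.
\end{equation}

The point $b$ lies in the closure of the union of the tiles located outside $H_e$.
These tiles miss $I$, and none has $b$ as an endpoint, so none has $b$ in its
closure. Hence a sequence of them converges to $b$ from the right. Choose a tile
$V\subset(b,b+\eps)$ located at a vertex $v\notin H_e$.

Let $e^*$ be the first edge of the geodesic from $v$ to the terminal vertex of $e$.
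Then $H_e\subset H_{e^*}$, so $B$ is below a block $B^*$ over $e^*$. Take $g\in G$
with $A:=gB^*\in\cR$. The tile $gV$ is located at the initial vertex of $e_A\in E$,
so
\[
|gV|\ge\eta\qquad\text{and}\qquad gV\cap I_A=\varnothing.
\]
Since $gB\preceq A$, the element $g$ is a path from $B$ to $A$. Cutting it at its
last visit to $B$, write $g=wu$, where $u$ is a possibly empty product of first
returns and $w$ is a wandering path from $B$ to $A$. By \eqref{eq:invariant}, we
have $uV\subset I_\eps$. Also $uV$ misses $I$, because $wI\subset I_A$ while $wuV$
misses $I_A$. So $uV\subset[b,b+\eps)$, and
\[
\eta\le|wuV|\le K\eps<\eta,
\]
a contradiction.
\end{proof}

\subsection{Finiteness of the number of blocks}
If $\cR$ were infinite, some block would have almost affine first returns fixing its
two endpoints. We show that there is not enough room for their images.

\begin{proof}[Proof of Theorem \ref{t:finite}]
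We first check that Lemma \ref{l:endpoint} applies to both endpoints of $I_B$, for
all but finitely many $B\in\cR$. An endpoint of a tile has the form $g(q)$, and lies
between the adjacent tiles $gf^{-1}W$ and $gW$. It can belong to $\partial U_e$ only
if exactly one of these tiles is located in $H_e$, that is, only if $g^{-1}e$
separates $f^{-1}o$ from $o$. For each $e\in E$ this leaves finitely many $g$, and
each point is an endpoint of at most two components of $U_e$.

Call an arrow $A\xrightarrow{s}A'$ a \emph{right arrow} if $sI_A$ and $I_{A'}$ have
the same right endpoint. Two children of $A'$ with the same right endpoint have
nested intervals, so they share a tile. By Lemma \ref{l:blocks}\eqref{i:nested} they
are comparable, hence equal. As $G$ acts freely on blocks, \emph{at most one right
arrow ends at each $A'\in\cR$}. Following right arrows backwards thus defines a
partial map of $\cR$ to itself, whose periodic orbits are pairwise disjoint finite
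sets.

Let $r=s_n\cdots s_1$ be a first return to $B$ which fixes the right endpoint of
$I_B$, and let $B=B_0,\ldots,B_n=B$ be its vertices. The intervals of its chain lie
between $rI_B$ and $I_B$, so all its arrows are right arrows. Hence
$B_0,\ldots,B_{n-1}$ are the distinct points of one periodic orbit, and
\[
\sum_{k<n}|s_k\cdots s_1I_B|\le\sum_{k<n}|I_{B_k}|.
\]
Fix $\theta>0$ with $e^{-2L\theta}>1/2$. By \eqref{eq:total}, the right-hand side
exceeds $\theta$ for only finitely many periodic orbits, and so for only finitely
many $B$. By Lemmas \ref{l:endpoint} and \ref{l:distortion}\eqref{i:denjoy}, all but
finitely many $B\in\cR$ therefore have a first return $r_+$ which fixes the right
endpoint of $I_B$ and satisfies $r_+'\ge e^{-L\theta}$ on $I_B$. In the same way,
all but finitely many have a first return $r_-$ which fixes the left endpoint and
satisfies the same bound.

Suppose that $\cR$ is infinite. Then some $B\in\cR$ has both $r_-$ and $r_+$. A
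first return is not the identity, so by Lemma \ref{l:blocks}\eqref{i:free} it cannot
fix both endpoints of $I_B$. Thus $r_-\neq r_+$. By Lemmas
\ref{l:paths}\eqref{i:incomparable} and \ref{l:blocks}\eqref{i:nested}, the blocks
$r_-B$ and $r_+B$ share no tile. Consequently no two of the four blocks
$r_ir_jB\preceq B$, with $i,j\in\{-,+\}$, share a tile, and they are pairwise
incomparable. Lemma \ref{l:blocks}\eqref{i:length} now gives
\[
2|I_B|\ge\sum_{i,j}|r_ir_jI_B|\ge4e^{-2L\theta}|I_B|>2|I_B|.
\]
This contradiction shows that $\cR$ is finite.
\end{proof}

\begin{rem}
Analyticity was used only for Theorem \ref{t:GH}, Lemma \ref{l:W} and the
injectivity of $\rho$. The proof therefore gives a continuous semi-conjugacy into
$T$ for every finitely generated, virtually free subgroup of $\Diff_+^2(\Sc)$ which
has a minimal invariant Cantor set and satisfies the conclusion of Lemma \ref{l:W}.
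\end{rem}

\end{document}
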